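\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CAR}{\mathsf{CAR}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\mathbf e}
\newcommand{\KK}{\mathbf{KK}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Classification of $\Theta$-deformed CAR $C^*$-algebras by Pfaffians}
\author{Claude}
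\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CAR_\Theta$ be the $C^*$-algebra of the anticommutation relations deformed by a real skew-symmetric $n\times n$ matrix $\Theta$. Kuzmin and Turowska classified these algebras for irrational $\Theta$ when $n=2$, and found a necessary condition for isomorphism when $n>2$. We give a complete classification for every $n$, for matrices whose principal submatrices of size at least two are all irrational. Two such algebras are isomorphic if and only if, after a permutation of the indices, their principal Pfaffians agree up to sign and up to integer combinations of their own smaller Pfaffian minors. The condition is necessary for all irrational matrices. For almost every $\Theta$ it says that $\CAR_{\Theta'}\simeq\CAR_\Theta$ iff $\Theta'=\pm P\Theta P^t \bmod\Z$ for a signed permutation matrix $P$.
\end{abstract}

\maketitle
\tableofcontents

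\section{Introduction}

The model for isomorphism problems about $\Theta$-deformations is the noncommutative torus $C(\T^n_\Theta)$, whose unitary generators satisfy
\[ u_iu_j=e^{-2\pi i\Theta_{i,j}}u_ju_i . \]
Here $n\geq2$ and $\Theta$ is a real skew-symmetric $n\times n$ matrix. One calls $\Theta$ \emph{irrational} if no nonzero $p\in\Z^n$ has $\Theta p\in\Z^n$. Irrational tori were classified by Rieffel \cite{Ri} for $n=2$ and by Phillips \cite{Ph2} in general. The invariant is $K_0$ with its unit and trace, which Elliott \cite{El1} had expressed through the Pfaffians $\pf\Theta_S$ of the principal submatrices $\Theta_S$, $S\subset[n]=\{1,\dots,n\}$.

This paper concerns the universal $C^*$-algebra $\CAR_\Theta$ with generators $a_1,\dots,a_n$ and relations
\[ a_i^*a_i+a_ia_i^*=1,\qquad a_i^*a_j=e^{2\pi i\Theta_{i,j}}a_ja_i^*,\qquad a_ia_j=e^{-2\pi i\Theta_{i,j}}a_ja_i\quad(i\neq j). \]
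Kuzmin and Turowska \cite{KT} described it as a bundle over $K_n=[0,\frac12]^n$ and proved two statements about irrational $\Theta,\Theta'$. The algebras are isomorphic if $\Theta'=P\Theta P^t$ for a signed permutation matrix $P$. If they are isomorphic, then the lists of entries above the diagonal agree modulo $\Z$ up to signs and order. For $n=2$ this is a classification, and for $n\geq 3$ it leaves a gap. We know of no later work narrowing that gap. The classifications in \cite{We} for twisted isometries and in \cite{Chi} for noncommutative $3$-spheres also concern two generators.

Call $\Theta$ \emph{hereditarily irrational} if $\Theta_S$ is irrational whenever $|S|\geq2$. This holds if $1$ and the $\Theta_{i,j}$, $i<j$, are rationally independent, hence for almost every $\Theta$. It is stronger than irrationality, and it is the property used in the analysis of the fibers in \cite[Section 8]{KT}. We close the gap for this class. Our main result, Theorem \ref{main}, says that for hereditarily irrational $\Theta,\Theta'$ one has $\CAR_\Theta\simeq\CAR_{\Theta'}$ if and only if there is a permutation $\sigma$ of $[n]$ with
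\begin{equation}\label{pf}
\pf\Theta'_{\sigma(S)}\in\pm\pf\Theta_S+\sum_{T\subsetneq S}\Z\,\pf\Theta_T\qquad\text{for all }S\subset[n].
\end{equation}
Here $S$ and $T$ have even size, $\pf\Theta_\emptyset=1$, and the sign may depend on $S$. We prove necessity for all irrational matrices. Sufficiency fails in that generality (Proposition \ref{sharp}), and we do not classify the algebras outside the hereditarily irrational class.

Neither condition of \cite{KT} turns out to be the right one in general. The necessary condition is sufficient for $n=3$ but not for $n\geq4$. The sufficient condition is not necessary for any $n\geq3$, even modulo $\Z$, because $\CAR_\Theta\simeq\CAR_{-\Theta}$. For almost every $\Theta$ this is the only additional coincidence (Corollaries \ref{three} and \ref{generic}).

The main work is to construct isomorphisms. Condition (\ref{pf}) and Elliott's theorem \cite{El2} give isomorphisms between the individual simple fibers. These must be chosen continuously over the cube, although the fibers shrink on every face and are not simple over the coordinate axes. We first solve this problem in $KK$-theory. We then replace the $KK$-data by embeddings of the fibers which are compatible up to coherent homotopies. Finally we turn the homotopies into paths of unitaries, one coordinate at a time.

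Section 2 collects the results we quote. Section 3 realizes $\CAR_\Theta$ as an algebra of functions on $K_n$ and studies its $K$-theory. Sections 4 and 5 treat paths and families of embeddings into a single simple fiber. Section 6 assembles these over the cube, and Section 7 contains the classification.

\section{Noncommutative tori and circle algebras}

We write $\e(t)=e^{2\pi it}$, $\K$ for the compact operators, and $\delta_1,\dots,\delta_n$ for the standard basis of $\R^n$. Homomorphisms of $C^*$-algebras preserve the involution, and spaces of them carry the point-norm topology. The canonical tracial state of a matrix algebra over a noncommutative torus is denoted by $\tau$.

\begin{proposition}[\cite{El1}, Theorems 2.2, 3.1 and their proofs; see also \cite{Cha}]\label{elliott}
\leavevmode
\begin{enumerate}
\item The group $K_*(C(\T^S_{\Theta_S}))$ is free of rank $2^{|S|}$ and embeds into $K_*(C(\T^n_\Theta))$. Denote its image by $G_S(\Theta)$. There are classes $\xi_S$, $|S|$ even, with $\xi_\emptyset=[1]$ and $\tau(\xi_S)=\pf\Theta_S$, such that for every $S$ the $\xi_T$ with $T\subset S$ form a basis of $G_S(\Theta)\cap K_0$.
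\item For a path $\Theta_t$, $t\in[0,1]$, let $\cl T$ be universally generated by a central copy of $C[0,1]$ and unitaries with $u_iu_j=\e(-(\Theta_t)_{i,j})u_ju_i$. Each evaluation $\cl T\to C(\T^n_{\Theta_t})$ is an isomorphism on $K$-theory.
\end{enumerate}
\end{proposition}

A \emph{circle algebra} is a finite direct sum of algebras $M_r$ and $M_r(C(\T))$. Each summand of the second kind gives a \emph{canonical unitary} $ze_{11}+(1-e_{11})$. Let $\cl S$ be the class of the algebras $M_r\otimes C(\T^m_\Sigma)$ with $m\geq2$ and $\Sigma$ irrational.

\begin{proposition}\label{quoted}
Let $C,D\in\cl S$.
\begin{enumerate}
\item $D$ is a simple inductive limit of circle algebras, has real rank zero, and $\tau$ is its only tracial state \cite{Ph2}. The connecting maps may be taken unital and injective \cite{NT}.
\item Every graded isomorphism $K_*(C)\to K_*(D)$ preserving $[1]$ and the trace is induced by an isomorphism $C\to D$ \cite{El2,Ph2}.
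\item If $\zeta\in\Hom(K_1(D),\R)$ has dense range, there is a one-parameter automorphism group of $D$ whose generator $\partial$ satisfies $\tau(\partial(w)w^*)=2\pi i\,\zeta[w]$ for all unitaries $w$ in its domain \cite{Ki}.
\end{enumerate}
\end{proposition}

Kishimoto proves (3) for the unital algebras with the properties in (1) whose $K_1$-group is neither $0$ nor $\Z$. In our case its rank is $2^{m-1}\geq2$.

For a path of unitaries let $\Delta(w_t)=\frac1{2\pi i}\int\tau(\dot w_tw_t^*)\,dt$ be the determinant of \cite{HS}. It is invariant under homotopies with fixed endpoints, so it is defined for all continuous paths. It is additive under concatenation and under pointwise products. In particular it does not change when a path is conjugated by another path of unitaries.

\begin{lemma}\label{beta}
For $D\in\cl S$ there is a continuous map $\beta:\Hom(K_1(D),\R)\to\Aut(D)$ with $\beta_0=\mathrm{id}$ such that, for all paths $\zeta_t$ and all paths of unitaries $w_t$,
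\[ \Delta(\beta_{\zeta_t}(w_t))=\Delta(w_t)+(\zeta_1-\zeta_0)[w_0]. \]
\end{lemma}
\begin{proof}
Choose a basis $\zeta^1,\dots,\zeta^N$ of homomorphisms with dense range, and let $\alpha^1,\dots,\alpha^N$ be the corresponding groups. For $\zeta=\sum t_k\zeta^k$ put $\beta_\zeta=\alpha^1_{t_1}\circ\dots\circ\alpha^N_{t_N}$. By homotopy invariance we may vary $w,t_1,\dots,t_N$ one at a time, and then the formula follows from Proposition \ref{quoted}(3).
\end{proof}

Write $\cl E(C,D)$ for the space of unital trace-preserving homomorphisms. Let $C$ be $M_r$, $M_r(C(\T))$ or a member of $\cl S$, so that $K_1(C)=U(C)/U_0(C)$. For any path of homomorphisms $\phi_t$ and any $b=b^*$ we have
\begin{equation}\label{exp}
\Delta(\phi_t(\e(b)))=\tau\phi_1(b)-\tau\phi_0(b).
\end{equation}
Hence a path in $\cl E(C,D)$ defines $\rot(\phi_t)\in\Hom(K_1(C),\R)$ by $[w]\mapsto\Delta(\phi_t(w))$. A continuous family in $\cl E(C,D)$ is \emph{flat} if $\rot$ vanishes along every path in its parameter space.

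\section{$\CAR_\Theta$ as an algebra of functions on $K_n$}

\subsection{Spatial picture and fibers}
The first two statements restate results of \cite[Sections 6--8]{KT}, with all fibers placed in one algebra. In this section $\Theta$ is arbitrary.

Let $B=C(\T^n_\Theta)\rtimes\Z_2^n$, where the $i$-th generator $v_i$ of $\Z_2^n$ anticommutes with $u_i$ and commutes with the other $u_j$. It has a canonical trace $\tau$, and a gauge action of $\T^n$ which rotates the $u_i$ and fixes the $v_i$. Put $p_i=(1+v_i)/2$ and $e_i=u_ip_i$. Then $e_i^*e_i=p_i$ and $e_ie_i^*=1-p_i$. For $x\in K_n$ let $L_x$, $M_x$, $R_x$ be the sets of indices with $x_i=0$, $0<x_i<\frac12$, $x_i=\frac12$ respectively. Define
\begin{gather*}
B_x=C^*\big(e_i,\ i\in L_x;\ \ u_i,v_i,\ i\in M_x;\ \ u_i,\ i\in R_x\big)\subset B,\\
A=\{f\in C(K_n,B): f(x)\in B_x\text{ for all }x\}.
\end{gather*}
Note that $B_x\subset B_{x'}$ for all $x'$ near $x$. For $\mathbf m=(\frac14,\dots,\frac14)$ and $\mathbf r=(\frac12,\dots,\frac12)$ we have $B_{\mathbf m}=B$ and $B_{\mathbf r}=C(\T^n_\Theta)$.

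\begin{proposition}\label{spatial}
The formula $a_i(x)=\sqrt{1-x_i}\,u_ip_i+\sqrt{x_i}\,u_i(1-p_i)$ defines an isomorphism $\CAR_\Theta\to A$.
\end{proposition}
\begin{proof}
The relations are satisfied, and the resulting homomorphism is gauge-equivariant. Since $a_if(a_i^*a_i)=f(1-a_i^*a_i)a_i$ for polynomials $f$, the fixed point algebra of $\CAR_\Theta$ is generated by the commuting positive contractions $a_i^*a_i$. Their images $(1-x_i)p_i+x_i(1-p_i)$ have joint spectrum $[0,1]^n$. So the homomorphism is injective on the fixed point algebra, and therefore injective. Its range contains the functions $a_i^*a_ia_ia_i^*=x_i(1-x_i)$, which generate $C(K_n)$. The $a_i(x)$ generate $B_x$, so a partition of unity gives surjectivity.
\end{proof}

\begin{lemma}\label{fibers}
Let $S=M_x\cup R_x$, and let $\Sigma_{i,j}=d_id_j\Theta_{i,j}$ for $i,j\in S$, where $d_i=2$ on $M_x$ and $d_i=1$ on $R_x$. There is a trace-preserving isomorphism
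\[ B_x\simeq M_{2^{n-|R_x|}}\otimes C(\T^S_\Sigma). \]
If $|S|\geq 2$ and $\Theta_S$ is irrational, then $B_x\in\cl S$.
\end{lemma}
\begin{proof}
Put $p=\prod_{i\notin R_x}p_i$. The elements $(\prod_{i\in T}e_i)p$, $T\subset[n]\setminus R_x$, are partial isometries with initial projection $p$ whose range projections sum to $1$. The corner $pB_xp$ is generated by the unitaries $pu_i^{d_i}$, $i\in S$. They satisfy the relations of $C(\T^S_\Sigma)$, and $\tau$ vanishes on their nontrivial monomials. So the corner is $C(\T^S_\Sigma)$. Finally, if $k\in\Z^S$ and $\Sigma k\in\Z^S$, then $\Theta_S$ maps $(2d_ik_i)_i$ into $\Z^S$. Thus $\Sigma$ is irrational when $\Theta_S$ is.
\end{proof}

Let $Y\subset K_n$ be the union of the axes $[0,\frac12]\delta_i$. Over $Y$ the fibers are of the form $M_r$ or $M_r(C(\T))$. For hereditarily irrational $\Theta$ all other fibers belong to $\cl S$.

Given a path $\Theta_t$ with $\Theta_0=\Theta$, the same construction applied to $\cl T$ gives algebras $\cl B$, $\cl B_x$ and $\cl A$; we include $C[0,1]$ among the generators of $\cl B_x$. The proof of Lemma \ref{fibers} applies to $\cl B_x$. By Proposition \ref{elliott}(2) and the universal coefficient theorem (UCT), the evaluation $\ev_t$ of $\cl B_x$ at any $t$ is a $KK$-equivalence. Over each axis the deformation is trivial:

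\begin{lemma}\label{axes}
For each $i$ there is a $C[0,1]$-linear isomorphism $\hat\chi_i:C([0,1],B_{\delta_i/4})\to\cl B_{\delta_i/4}$ which is the identity at $t=0$, preserves $\tau$ at every $t$, and maps $C([0,1],B_x)$ onto $\cl B_x$ for $x=0$ and $x=\delta_i/2$.
\end{lemma}
\begin{proof}
Let $i=n$. We use the Jordan--Wigner substitution
\[ \hat u_k=u_k\prod_{l<k}\e\big(-(\Theta_t)_{l,k}(1-p_l)\big),\qquad\hat e_k=\hat u_kp_k. \]
The algebras $C^*(\hat e_1),\dots,C^*(\hat e_{n-1})$ and $C^*(\hat u_n,v_n)$ commute with each other, and $\tau(\hat u_n^m)=\tau(\hat u_n^mv_n)=0$ for $m\neq0$. This identifies $\cl B_{\delta_n/4}$, with its traces, with $C[0,1]\otimes M_{2^{n-1}}\otimes(C(\T)\rtimes\Z_2)$. The subalgebras $\cl B_0$ and $\cl B_{\delta_n/2}$ are obtained by replacing the last factor by $C^*(\hat e_n)$ and $C^*(\hat u_n)$. Compare this identification with its value at $t=0$.
\end{proof}

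\subsection{$K$-theory over $K_n$}
We write $KK_{K_n}$ for Kasparov's $C(K_n)$-linear theory \cite{Ka}. By \cite[Theorem 1.1]{Da2}, a class between separable nuclear continuous $C(K_n)$-algebras is invertible if all its fibers are invertible. Let $I\subset A$ be the ideal of functions vanishing on $Y$. For $S\subset[n]$ put $F_S=\{x\in K_n:x_i=\frac12\text{ for all }i\in S\}$.

\begin{lemma}\label{ktheory}
\leavevmode
\begin{enumerate}
\item The maps $K_*(B_x)\to K_*(B)$ are injective. For $x=\mathbf r$ the cokernel is finite.
\item Evaluation at $\mathbf r$ maps $K_*(A|_{F_S})$ isomorphically onto $G_S(\Theta)$.
\item Let $\nu$ be a graded endomorphism of $K_*(B_{\mathbf r})$ which maps each $G_S(\Theta)$ into itself and vanishes on it when $|S|\leq1$. Then there is $\tilde\nu\in KK_{K_n}(A,I)$ whose fiber at $\mathbf r$ induces $\nu$, and such that $\tilde\nu_*[1]=0$ in $K_0(I)$.
\end{enumerate}
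\end{lemma}
\begin{proof}
Join $\Theta$ to $0$ by a path. The evaluations of $\cl A$ are $KK_{K_n}$-equivalences. They respect the unit, the inclusions of fibers and the subgroups $G_S$. So we may assume $\Theta=0$. Then $A$ and the $B_x$ are tensor products of the corresponding algebras for $n=1$.

For $n=1$ consider the following $C[0,\frac12]$-subalgebras of $A$:
\begin{align*}
E_0&=\{f\in C([0,\tfrac12],C^*(e)):f(\tfrac12)\in\C1\},\\
E_1&=C_0((0,\tfrac12])\otimes\{f(u):f\in C(\T),\ f(1)=0\}.
\end{align*}
Here $B=M_2(C^*(pu^2))$. Its $K$-groups are generated by $[p]$ and $[u]$, and $[1]=2[p]$. This gives (1), and it shows that $K_*(E_0(x))\oplus K_*(E_1(x))\to K_*(B_x)$ is bijective for every $x$.

For general $n$, (1) follows from the K\"unneth formula. Let $E_T\subset A$ be the tensor product with factors $E_1$ for $i\in T$ and $E_0$ for $i\notin T$. The sum of the inclusions is a fiberwise invertible, hence invertible, class in $KK_{K_n}(\bigoplus_TE_T,A)$. The group $K_*(E_T(\mathbf r))$ is infinite cyclic. If $\eta_T\in K_*(C(\T^n))$ is the image of a generator, then the $\eta_T$ with $T\subset S$ form a basis of $G_S(0)$.

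Both $E_1$ and the kernel of the evaluation $E_0\to\C$ at $\frac12$ are cones. So $E_T|_{F_S}$ is contractible if $T\not\subset S$, and its evaluation at $\mathbf r$ is an isomorphism on $K$-theory if $T\subset S$. This proves (2).

The Bott class followed by the inclusion $C_0((0,\frac12])\subset E_0$ is an odd $C[0,\frac12]$-linear class from $E_1$ to $E_0$. Let $T\subset S$ with $|S\setminus T|$ even. An exterior product of copies of this class and of identities gives a class from $E_S$ to $E_T$ which sends $\eta_S$ to $\pm\eta_T$. Taking integer combinations, we get a class in $KK_{K_n}(E_S,A)$ sending $\eta_S$ to $\nu(\eta_S)$. If $|S|\geq2$, then $E_S$ vanishes over $Y$, so restriction to $K_n\setminus Y$ turns this into a class in $KK_{K_n}(E_S,I)$. Compose with the projections of $A$ onto its summands $E_S$ and sum over $|S|\geq2$. The resulting class $\tilde\nu$ kills $[1]$, because these $E_S$ are contractible.
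\end{proof}

\section{Paths of embeddings}

A path of unitaries $y_s$ is said to \emph{$\eps$-follow} a path $f(s)$, $s\in[0,1]$, if $y_0=1$ and $\|y_sf(0)y_s^*-f(s)\|<\eps$ for all $s$. A path of homomorphisms $\phi_s:C\to D$ is \emph{$(\cl F,\eps)$-inner} if a single path of unitaries in $D$ $\eps$-follows $\phi_s(b)$ for all $b\in\cl F$.

The first lemma is a version for paths of the eigenvalue argument behind the uniqueness theorems for circle algebras; compare \cite{El2,NT}.

\begin{lemma}\label{circlepath}
Let $C$ be a circle algebra with a faithful tracial state $\tau_C$, let $\cl F\subset C$ be finite, and let $\eps>0$. There are a weak$^*$ neighborhood $\cl U$ of $\tau_C$ and $\eta>0$ with the following property. Suppose $\phi_s:C\to D$, $D\in\cl S$, is a path of unital homomorphisms with $\tau\phi_s\in\cl U$ and $|\Delta((\phi_t(z))_{t\leq s})|<\eta$ for all $s$ and all canonical unitaries $z$. Then $\phi_s$ is $(\cl F,\eps)$-inner.
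\end{lemma}
\begin{proof}
After conjugation by a path of unitaries, $\phi_s$ is constant on the matrix units. It then suffices to follow each path $w_s=\phi_s(ze_{11})$ within its corner $D_0$ of $D$. For the normalized trace of $D_0$, the partial determinants of $w_s$ are small, and the distribution of $w_s$ is close to a fixed measure $\mu$ of full support on $\T$.

For a nondecreasing $q:\R\to\R$ with $q(t+1)=q(t)+1$, let $\mu_q$ be the distribution of $\e(q(t))$, $t\in[0,1]$, and let $m(q)=\int_0^1q$. Since $\mu$ has full support, the solutions of $\mu_q=\mu$ are the translates $q_\mu(\cdot+c)$ of one continuous quantile function. We normalize it so that $m(q_\mu(\cdot+c))=c$. Then
\begin{equation}\label{quantile}
\|q-q_\mu(\cdot+m(q))\|_\infty\to0\quad\text{as}\quad\mu_q\to\mu .
\end{equation}
Indeed, adding integers we may assume $m(q)\in[0,1]$. By Helly's theorem any sequence of such functions with $\mu_q\to\mu$ has a subsequence converging pointwise to a translate of $q_\mu$. The convergence is uniform, because the functions are monotone and the limit is continuous.

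The corner $D_0$ is an inductive limit of circle algebras with a unique tracial state. After a small perturbation, $w_s$ is a smooth path in one of these circle algebras. On any given compact set, all tracial states of a sufficiently late stage are close to the trace of $D_0$. We apply this to finitely many powers of the $w_s$ and to the elements $\int_0^s\dot w_tw_t^*\,dt$. We are reduced to a map $w:[0,1]\times Z\to U(r)$, with $Z$ a circle or a point, such that for each $z\in Z$ the path $w(\cdot,z)$ has eigenvalue distributions close to $\mu$ and small normalized partial determinants.

Unitaries with a multiple eigenvalue have codimension three. So we may also assume that $w$ is smooth and has simple spectrum everywhere. Fix $z$ and write the eigenvalues as $\e(\theta_k(s))$, $k\in\Z$, where $\theta_k(s)$ is continuous in $s$, increasing in $k$, and $\theta_{k+r}=\theta_k+1$. Put $q_s(t)=\theta_{\lfloor rt\rfloor}(s)$. Then $m(q_s)-m(q_0)$ is the normalized partial determinant. By (\ref{quantile}) and the uniform continuity of $q_\mu$, all $|\theta_k(s)-\theta_k(0)|$ are as small as we wish once $\cl U$ and $\eta$ are small.

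Let $P_k(s,z)$ be the eigenprojections, and solve $\partial_sy=\sum_k(\partial_sP_k)P_k\,y$ with $y(0,z)=1$. The equation does not depend on the labeling of the $P_k$. Its solution is unitary, continuous in $(s,z)$, and conjugates $P_k(0,z)$ to $P_k(s,z)$. Hence it follows $w$ with the required accuracy.
\end{proof}

\begin{corollary}\label{path}
Let $D\in\cl S$.
\begin{enumerate}
\item Let $C\in\cl S$ be the closure of an increasing union of unital circle subalgebras $C_l$, and let the unitaries $w_1,\dots,w_N\in C_1$ represent a basis of $K_1(C)$. Given a finite set $\cl F\subset C_k$ and $\eps>0$, the following holds for all large $l$. Every path of unital homomorphisms $\phi_s:C_l\to D$ with $\Delta((\phi_t(w_i))_{t\leq s})=0$ for all $i$ and $s$ is $(\cl F,\eps)$-inner.
\item If $C$ is $M_r$, $M_r(C(\T))$ or a member of $\cl S$, then every flat path in $\cl E(C,D)$ is $(\cl F,\eps)$-inner for all finite $\cl F\subset C$ and all $\eps>0$.
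\end{enumerate}
\end{corollary}
\begin{proof}
In some $C_{k'}$, each canonical unitary of $C_k$ is a product of powers of the $w_i$ and of exponentials $\e(b)$, $b=b^*$. As $l\to\infty$, the restrictions to $C_{k'}$ of the tracial states of $C_l$ converge weak$^*$ to $\tau$, since $C$ has only one tracial state. By (\ref{exp}), Lemma \ref{circlepath} applies to $\phi_s|_{C_k}$ when $l$ is large. This proves (1). Part (2) follows from (1) and Lemma \ref{circlepath}.
\end{proof}

We now add parameters. Part (1) below uses the patching device of Hurewicz's uniformization theorem \cite{Hu}. Part (2) follows the passage from homotopy to asymptotic unitary equivalence in \cite{Ph1}.

\begin{lemma}\label{patch}
Let $Z\subset\R^d$ be compact. Let $D_z$, $z\in Z$, be unital $C^*$-subalgebras of a $C^*$-algebra $D$ such that $D_z\subset D_{z'}$ for $z'$ near $z$. Let $f_k:Z_k\times[0,1]\to D$, $k\geq1$, be continuous, with $Z_k\subset Z$ compact.
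\begin{enumerate}
\item Fix $m$ and $\eps$. Suppose that for each $z$ some path of unitaries in $D_z$ $\eps$-follows all $f_k(z,\cdot)$ with $k\leq m$ and $z\in Z_k$. Then there is a continuous $y:Z\times[0,1]\to U(D)$ such that $y(z,\cdot)$ lies in $D_z$ and $2(d+1)\eps$-follows these paths. If the paths are constant over a closed set $Z_0$, we can take $y=1$ over $Z_0$.
\item If the hypothesis holds for all $m$ and $\eps$, there is a continuous $w:Z\times[0,1)\to U(D)$ with $w(z,s)\in D_z$ and $w(z,0)=1$ such that, for each $k$, $\Ad w(z,s)(f_k(z,0))\to f_k(z,1)$ uniformly on $Z_k$ as $s\to1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By compactness, a path of unitaries which works at $z$ works on a neighborhood of $z$. At points of $Z_0$ take the constant path, and at other points take a neighborhood missing $Z_0$. Choose a subordinate partition of unity $\lambda_1,\dots,\lambda_J$ with at most $d+1$ functions nonzero at any point, and let $y^1,\dots,y^J$ be the corresponding paths. Put $t_j=\lambda_1+\dots+\lambda_j$, $t_0=0$, and
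\[ y=\Pi_J\cdots\Pi_1,\qquad\Pi_j(z,s)=y^j_{st_j(z)}\big(y^j_{st_{j-1}(z)}\big)^*. \]
If $\lambda_j(z)=0$, then $\Pi_j(z,s)=1$. Otherwise $\Pi_j(z,s)$ lies in $D_z$ and conjugates $f_k(z,st_{j-1}(z))$ to within $2\eps$ of $f_k(z,st_j(z))$. Adding the errors proves (1).

(2) Let $y_m$ be given by (1) for $k\leq m$ with final error $1/m$, and let $y_0=1$. The path
\[ t\mapsto y_m(z,1)\,y_m(z,t)^*\,y_{m+1}(z,t) \]
joins $y_m(z,1)$ to $y_{m+1}(z,1)$. For $k\leq m$, each of its values conjugates $f_k(z,0)$ to within $3/m$ of $f_k(z,1)$. Concatenate these paths.
\end{proof}

\section{Spaces of embeddings}

In this section we compare $\cl E(C,D)$ with a space defined by $KK$-theory. The comparison is modeled on Dadarlat's computation for Kirchberg algebras \cite{Da1}.

For separable $C$ and $D$ let $\KK(C,D)$ be the space of homomorphisms $qC\to D\otimes\K$, where $qC$ is Cuntz's algebra \cite{Cu}. It is a group-like $H$-space under orthogonal sum. For a finite complex $Z$, the set of free homotopy classes $[Z,\KK(C,D)]$ is $KK(C,C(Z,D))$. If $C$ satisfies the UCT and has free $K$-groups, we therefore have natural identifications
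\begin{equation}\label{pik}
\pi_k\KK(C,D)=\Hom(K_*(C),K_{*+k}(D)).
\end{equation}
A homomorphism $C\to D\otimes\K$ gives a point of $\KK(C,D)$ through the canonical map $qC\to C$. We identify $D$ with $D\otimes e_{11}$.

For unital $C$ and $D$ let $W(C,D)$ be the homotopy fiber of the restriction $\KK(C,D)\to\KK(\C,D)$ over the unit map $\C\to D$. Its points are pairs $(\kappa,\gamma)$, where $\gamma$ is a path from $\kappa|_{q\C}$ to the unit map. This space is functorial for unital homomorphisms in both variables. It contains the unital homomorphisms $C\to D$, taken with constant $\gamma$.

\begin{lemma}\label{weak}
Let $C$ be a circle algebra and $D\in\cl S$. Consider the components of $\KK(C,D)$ and of $W(C,D)$ on which every minimal projection of $C$ is sent to a class of positive trace. The homomorphisms $C\to D\otimes\K$ which kill no summand map by a weak homotopy equivalence to the union of the former. The unital homomorphisms $C\to D$ which kill no summand map by a weak homotopy equivalence to the union of the latter.
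\end{lemma}
\begin{proof}
Denote the first space of homomorphisms by $H(C)$. Let $Z$ be a point or a connected sphere. Then $E=C(Z,D)$ is an inductive limit of sums of matrix algebras over spaces of dimension at most $\dim Z+1$. The matrix sizes tend to infinity and $D$ has a unique trace. So a class in $K_0(E)$ of positive trace has ranks tending to infinity in all summands. The stability theorems for vector bundles give three facts. Such a class is represented by a projection $p\in E\otimes\K$; this projection is unique up to homotopy; and $\pi_0U(p(E\otimes\K)p)\to K_1(E)$ is bijective.

Up to homotopy, a map $Z\to H(C)$ is specified by the images of the projections $e_{11}$ and by the images of the $ze_{11}$ in the corresponding corners. Hence
\[ [Z,H(C)]\to\Hom(K_*(C),K_*(E))=[Z,\KK(C,D)] \]
is a bijection onto the classes of maps into the stated components. Since $\pi_1$ acts trivially on the homotopy groups of $\KK(C,D)$, the first assertion follows.

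The map $H(C)\to H(\C)$, $\phi\mapsto\phi(1)$, is locally trivial, because close projections are conjugate by a unitary depending continuously on them. Its fiber over $1$ is the second space of homomorphisms. Compare this fibration with $\KK(C,D)\to\KK(\C,D)$, using the first assertion for $C$ and for $\C$.
\end{proof}

\begin{proposition}\label{compress}
Let $D\in\cl S$, and let $C$ be $M_r$, $M_r(C(\T))$ or a member of $\cl S$.
\begin{enumerate}
\item If $C\in\cl S$, a point of $W(C,D)$ which induces a trace-preserving isomorphism on $K$-theory can be joined by a path to an isomorphism $C\to D$.
\item Let $Q$ be a cube of dimension $k\geq1$. Let $\kappa:Q\to W(C,D)$ be continuous, map $\partial Q$ into $\cl E(C,D)$, and induce an injection $K_1(C)\to K_1(D)$. Then $\kappa$ is homotopic relative to $\partial Q$ to a map into $\cl E(C,D)$.
\end{enumerate}
\end{proposition}
\begin{proof}
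(1) By Proposition \ref{quoted}(2) and (\ref{pik}), the point can be joined to a pair $(\psi,\gamma)$ with $\psi$ an isomorphism. By Lemma \ref{weak} for $\C$, we may take $\gamma$ to be a loop of projections. Write $\gamma(t)=y_t(1\otimes e_{11})y_t^*$, with $y_t$ a path of unitaries in the unitization of $D\otimes\K$ and $y_0=1$. The pairs $(\Ad y_t\circ\psi,\gamma|_{[t,1]})$ form a path ending at an isomorphism onto $D$.

(2) For $C=M_r$ this is Lemma \ref{weak}. There are two other cases.

\smallskip
\emph{Case 1: $C=M_r(C(\T))$.} By Lemma \ref{weak} we may assume that $\kappa$ consists of unital homomorphisms. Up to conjugation by a continuous family of unitaries, they are constant on $M_r$. So we have a family of unitaries $w_x$ in a corner $D_0$ of $D$, with Haar distribution for $x\in\partial Q$. We must deform it relative to $\partial Q$ to a family with Haar distribution everywhere.

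First we remove atoms. Write $D=M_{r'}\otimes C(\T^m_\Sigma)$, and choose nonzero $k_l\in\Z^m$ with $\Sigma k_l\to0$ modulo $\Z^m$. The monomials $u^{k_l}$ form a central sequence of Haar unitaries. Since the trace is unique, a bounded central sequence is asymptotically independent of every fixed element. So the compressions $b_l$ to $D_0$ of the real parts of these monomials form a central sequence whose distributions tend to the arcsine law. Let $\lambda:Q\to[0,\infty)$ be small and continuous, and let it vanish exactly on $\partial Q$. The distribution of $w_x\e(\lambda(x)b_l)$ converges, uniformly in $x$, to the convolution of the distribution of $w_x$ with the limiting distribution of $\e(\lambda(x)b_l)$. This convolution has no atoms for any $x$.

Consider the complete metric space of families with the given boundary values. For each $\eps>0$, the families whose atoms all have mass less than $\eps$ form an open set, and we have just shown that it is dense. By Baire's theorem we may assume that no distribution $\mu_x$ of $w_x$ has atoms. Put $g_x(\e(t))=\mu_x(\e([0,t]))-t$ for $t\in[0,1]$. This function is jointly continuous and vanishes for $x\in\partial Q$. The required deformation is $w_x\e(s\,g_x(w_x))$, $s\in[0,1]$.

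\smallskip
\emph{Case 2: $C\in\cl S$.} Here all unital homomorphisms preserve the trace. Take $C_l$ and $w_1,\dots,w_N$ as in Corollary \ref{path}(1). Choose increasing finite sets $\cl F_l\subset C_l$ whose union meets every $C_m$ in a dense set. After passing to a subsequence of the $C_l$, the conclusion of Corollary \ref{path}(1) holds for $(\cl F_l,2^{-l})$ and paths defined on $C_l$.

All homotopies below are relative to $\partial Q$. By Lemma \ref{weak} there are families of unital homomorphisms $\phi^l_x:C_l\to D$, $x\in Q$, homotopic to $\kappa|_{C_l}$. By the same lemma there are homotopies $\psi^l_{x,s}$ from $\phi^l_x$ to $\phi_x^{l+1}|_{C_l}$ through unital homomorphisms.

The classes $\kappa_*[w_i]$ are linearly independent. So there is $\zeta(x,s)\in\Hom(K_1(D),\R)$ with
\[ \zeta(x,s)(\kappa_*[w_i])=-\Delta\big((\psi^l_{x,t}(w_i))_{t\leq s}\big), \]
depending linearly on the right-hand sides. Successively for $l=1,2,\dots$, replace $\psi^l_{x,s}$ by $\beta_{\zeta(x,s)}\circ\psi^l_{x,s}$ and $\phi^{l+1}_x$ by $\beta_{\zeta(x,1)}\circ\phi^{l+1}_x$, choosing $\psi^{l+1}$ only afterwards. Nothing changes over $\partial Q$, and by Lemma \ref{beta} all these partial determinants now vanish.

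By Lemma \ref{patch}(1) there are unitaries $y_l(x,s)$, equal to $1$ over $\partial Q$, which follow $\psi^l_{x,s}$ on $\cl F_l$ within $2(k+1)2^{-l}$. Put $V_1=1$ and $V_{l+1}(x)=V_l(x)y_l(x,1)^*$. The homotopy
\[ \Ad\big(V_l(x)y_l(x,s)^*\big)\circ\psi^l_{x,s} \]
joins $\Ad V_l\circ\phi^l$ to $\Ad V_{l+1}\circ\phi^{l+1}|_{C_l}$. It moves the images of elements of $\cl F_l$ by at most $2(k+1)2^{-l}$. Hence $\Ad V_l\circ\phi^l$ converges to a continuous family $\phi:Q\to\cl E(C,D)$ which agrees with $\kappa$ on $\partial Q$. Concatenating the homotopies from the $l$-th on shows that $\phi|_{C_l}$ is homotopic to $\kappa|_{C_l}$.

Thus the difference class $\omega\in\pi_kW(C,D)$ of $\phi$ and $\kappa$ vanishes in every $\pi_kW(C_l,D)$. To see that it is trivial, use the exact sequence
\[ \pi_{k+1}\KK(C,D)\to K_{k+1}(D)\to\pi_kW(C,D)\to\pi_k\KK(C,D) \]
and its analogues for the $C_l$. The first map is evaluation at $[1]$. By (\ref{pik}) the image of $\omega$ in the last group vanishes, so $\omega$ comes from some $b\in K_{k+1}(D)$. For each $l$ we then have $b=f_l[1]$ with $f_l\in\Hom(K_*(C_l),K_{*+k+1}(D))$. Since $K_*(C)$ is free and finitely generated, for large $l$ there is a graded homomorphism $\rho:K_*(C)\to K_*(C_l)$ with $\rho[1]=[1]$. So $b=f_l\rho[1]$, and $\omega$ is trivial.
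\end{proof}

\section{Isomorphisms over $K_n$}

Throughout this section $\Theta$ and $\Theta'$ are hereditarily irrational, and primes mark the objects attached to $\Theta'$. We fix an isomorphism
\[ g:K_0(C(\T^n_\Theta))\to K_0(C(\T^n_{\Theta'})) \]
which preserves $[1]$ and $\tau$, and maps $G_S(\Theta)\cap K_0$ onto $G_S(\Theta')\cap K_0$ for every $S$.

\subsection{Systems of maps}
Order the set $\{0,\frac14,\frac12\}^n$ by declaring $c\leq d$ if $d_i\in\{c_i,\frac14\}$ for all $i$. For $c\leq d$ let $Q_{c,d}$ be the closed box with opposite corners $c$ and $d$. These boxes are the cells of the subdivision of $K_n$ into $2^n$ cubes. The faces of $Q_{c,d}$ are the $Q_{c',d'}$ with $c\leq c'\leq d'\leq d$. We have $B_c\subset B_x\subset B_d$ for $x\in Q_{c,d}$. The set $Y$ is a subcomplex, and $B'_d\in\cl S$ for every cell $Q_{c,d}\not\subset Y$.

Let $V(c,d)$ stand for $\cl E(B_c,B'_d)$, $W(B_c,B'_d)$ or a similar space. Restriction and inclusion give maps $V(c',d')\to V(c,d)$. A \emph{$V$-system} is a collection of continuous maps $h_{c,d}:Q_{c,d}\to V(c,d)$ such that on each face $Q_{c',d'}$ the map $h_{c,d}$ is the image of $h_{c',d'}$. An $\cl E$-system or a $W$-system induces homomorphisms $K_*(B_c)\to K_*(B'_c)$ which commute with the inclusions.

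A homotopy of a system given over a subcomplex extends cell by cell to $K_n$. Induction over the cells therefore gives the following \emph{lifting principle}. Let $V\to V'$ be a natural map, and let $h'$ be a $V'$-system lifted to a $V$-system over $Y$. Suppose that for each cell $Q=Q_{c,d}\not\subset Y$, and each map $Q\to V'(c,d)$ homotopic to $h'_{c,d}$, any lift over $\partial Q$ extends to a lift over $Q$ after a homotopy of the map relative to $\partial Q$. Then the lift over $Y$ extends to a $V$-system whose image is homotopic to $h'$. The hypothesis holds in particular if the maps $V(c,d)\to V'(c,d)$ are weak homotopy equivalences.

We call a system \emph{standard over $Y$} if its maps over the $i$-th axis are restrictions of $\Ad y_i(x)\circ\chi_i$. Here $\chi_i:B_{\delta_i/4}\to B'_{\delta_i/4}$ is a trace-preserving isomorphism taking $B_0$ onto $B_0'$ and $B_{\delta_i/2}$ onto $B'_{\delta_i/2}$, and $y_i(x)\in U(B'_0)$ is continuous and equal to $1$ for $x_i\geq\frac14$.

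\begin{lemma}\label{Wsystem}
There is a $W(B_c,B'_d)$-system which is standard over $Y$ and induces trace-preserving isomorphisms $K_*(B_c)\to K_*(B'_c)$ for all $c$.
\end{lemma}
\begin{proof}
Take a path from $\Theta$ to $\Theta'$, and let $\gamma_c=\ev_{1*}\ev_{0*}^{-1}:K_*(B_c)\to K_*(B'_c)$. Let $\nu$ be $\gamma_{\mathbf r}^{-1}g-1$ on $K_0$ and zero on $K_1$. Lemma \ref{ktheory}(3) gives $\tilde\nu\in KK_{K_n}(A,I)$.

Represent $\tilde\nu$ by a pair of $C(K_n)$-linear homomorphisms $A\to\cl M(I\otimes\K)$ which agree modulo $I\otimes\K$. (The usual reduction of a Kasparov cycle to this form \cite[17.6]{Bl} preserves $C(K_n)$-linearity.) Restrict the pair to $Q_{c,d}$ and then to the constant functions $B_c\subset A|_{Q_{c,d}}$. We obtain homomorphisms $qB_c\to C(Q_{c,d},B_d)\otimes\K$, that is, a $\KK(B_c,B_d)$-system, which vanishes over $Y$. Its restriction to $q\C$ is a homomorphism $q\C\to I\otimes\K$. This is null-homotopic, because $\tilde\nu_*[1]=0$.

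Place this system and this null-homotopy in the corner of $\K$ orthogonal to $e_{11}$, and add the inclusions $B_c\to B_d\otimes e_{11}$. The result is a $W(B_c,B_d)$-system $\kappa$ which consists of the inclusions over $Y$. It induces maps $1+\nu_c$ on $K_*(B_c)$, with $\nu_{\mathbf r}=\nu$. By Lemma \ref{ktheory}(1), a family of maps of the groups $K_*(B_c)$ which commutes with the inclusions is determined by its member at $\mathbf r$. The same construction applies to $(1+\nu)^{-1}-1$. Hence every $1+\nu_c$ is invertible.

Next we lift $\kappa$ along the weak homotopy equivalences $\ev_0:W(B_c,\cl B_d)\to W(B_c,B_d)$. In $\cl B_0\simeq C([0,1],M_{2^n})$ there are unitaries $\hat y_i$, equal to $1$ at $t=0$, with $\Ad\hat y_i\circ\hat\chi_i=\hat\chi_1$ on $B_0$. Join $\hat y_i$ to $1$ through unitaries equal to $1$ at $t=0$. This gives $\hat y_i(x)$ on the $i$-th axis, equal to $\hat y_i$ at $x=0$ and to $1$ for $x_i\geq\frac14$. The maps $\Ad\hat y_i(x)\circ\hat\chi_i$, applied to constant functions, lift $\kappa$ over $Y$.

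Extend this lift by the lifting principle and compose with $\ev_1$. The resulting system is standard over $Y$ and induces the isomorphisms $\gamma_c(1+\nu_c)$. On $K_0(B_{\mathbf r})$ this is $g$, which preserves the trace. By Lemma \ref{ktheory}(1), the trace is preserved for every $c$.
\end{proof}

\begin{lemma}\label{Esystem}
There is an $\cl E(B_c,B'_d)$-system $h$, standard over $Y$, such that every $h_{c,c}$ is an isomorphism and every family $h_{c,d}$ is flat.
\end{lemma}
\begin{proof}
Lemma \ref{Wsystem}, Proposition \ref{compress} and the lifting principle give a system $h$ with all these properties except flatness.

The classes $[u_i]$ are linearly independent in $K_1(B)$. So we can choose $\lambda\in\Hom(K_1(B),\R)$ such that $\lambda[u_i]$ is the determinant of the image of $u_i$ along the segment from $\mathbf m$ to $\delta_i/2$. For $x\in Q_{c,\mathbf m}$ let $r_c(x)\in\Hom(K_1(B_c),\R)$ be the value of $\rot$ for $h_{c,\mathbf m}$ along a path from $\mathbf m$ to $x$, minus the restriction of $\lambda$. This does not depend on the path, since $Q_{c,\mathbf m}$ is convex. The functions $r_c$ are continuous and compatible with restriction. They vanish over $Y$. Indeed, $K_1(B_0)=0$; for $c=\delta_i/4$ or $\delta_i/2$ the class $[u_i]$ spans $K_1(B_c)$ rationally; and the image of $u_i$ is constant on $[\frac14,\frac12]\delta_i$.

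We construct cell by cell a homotopy $h^t$ of systems, starting at $h$ and constant over $Y$, such that the path $t\mapsto h^t_{c,d}(x)$ has $\rot$ equal to $-r_c(x)$. Given it on the boundary of $Q_{c,d}\not\subset Y$, extend it arbitrarily, and let $\rho(x)$ be the value of $\rot$ for the extension. Then $\rho+r_c$ vanishes on the boundary. The induced map $K_1(B_c)\to K_1(B'_d)$ is injective. So $-(\rho(x)+r_c(x))$ extends to some $\zeta(x)\in\Hom(K_1(B'_d),\R)$ depending linearly on it. Replace $h^t_{c,d}(x)$ by $\beta_{t\zeta(x)}\circ h^t_{c,d}(x)$, which has the required property by Lemma \ref{beta}. At a vertex we start from the constant homotopy, so $h^t_{c,c}$ remains an isomorphism.

By homotopy invariance, the value of $\rot$ for $h^1_{c,d}$ along a path from $x$ to $x'$ is
\[ r_c(x)+\big(r_c(x')-r_c(x)\big)-r_c(x')=0. \]
Thus $h^1$ is the required system.
\end{proof}

\subsection{From systems to isomorphisms}
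At most points of the cube a system is defined only on a small subalgebra of the fiber. We now enlarge the domains.

\begin{theorem}\label{iso}
Under the assumptions of this section there is a $C(K_n)$-linear isomorphism $A\to A'$.
\end{theorem}
\begin{proof}
For $a\in\{0,\frac14,\frac12\}$ let $J_a$ be the closed interval with endpoints $a$ and $\frac14$, and let $O_a=(0,\frac12)\cup\{a\}$. For $0\leq j\leq n$ put
\[ X^j_c=\prod_{i\leq j}O_{c_i}\times\prod_{i>j}J_{c_i}. \]
For each $x\in K_n$ there is a largest $c$ with $x\in X_c^j$, which we denote by $c^j(x)$. A \emph{$j$-family} consists of maps $h_x\in\cl E(B_{c^j(x)},B'_x)$, $x\in K_n$, with the following properties.
\begin{enumerate}
\item[(i)] For every $c$, the map $x\mapsto h_x|_{B_c}\in\cl E(B_c,B')$ is continuous on $X^j_c$. It is flat on each segment in $X^j_c$ parallel to some $\delta_i$ with $i>j$.
\item[(ii)] If $x_i\in\{0,\frac14,\frac12\}$ for all $i>j$, then $h_x$ is an isomorphism of $B_x$ onto $B'_x$.
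\item[(iii)] Over the $i$-th axis, $i>j$, the maps are those of Lemma \ref{Esystem}.
\end{enumerate}
Since $X^0_c=Q_{c,\mathbf m}$, Lemma \ref{Esystem} gives a $0$-family. We show how to pass from a $(j-1)$-family $h$ to a $j$-family $\tilde h$.

Let $Z=\{z\in K_n:z_j=\frac14\}$ and fix $a\in\{0,\frac12\}$. For $z\in Z$ and $s\in[0,1]$, let $z(s)$ be the point obtained by changing $z_j$ to $\frac14+s(a-\frac14)$. Each set $Z\cap X^{j-1}_c$ is locally compact; fix an exhaustion of it by compact sets whose interiors cover it. We apply Lemma \ref{patch}(2), with $D_z=B'_z$, to the countably many functions
\[ (z,s)\mapsto h_{z(s)}(b). \]
Here $c$ runs over the points with $c_j=a$, $b$ runs over a countable dense subset of $B_c$, and $z$ is restricted to a member of the exhaustion of $Z\cap X_c^{j-1}$.

Let us check the hypothesis at a given $z$. All the relevant $b$ lie in $C=B_{c^{j-1}(z(1))}$, and $s\mapsto h_{z(s)}|_C$ is a flat path in $\cl E(C,B'_z)$ by (i). If $z\notin Y$, then $B'_z\in\cl S$ and Corollary \ref{path}(2) applies. If $z\in Y$, then $z=\delta_j/4$, and by (iii) the path is implemented exactly by the unitaries $y_j(z(s))$.

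We obtain unitaries $w(z,s)\in B'_z$, and we define
\[ \tilde h_{z(s)}=\Ad w(z,s)\circ h_z\quad(0\leq s<1),\qquad\tilde h_{z(1)}=h_{z(1)}. \]
The definitions for the two values of $a$ agree on $Z$, since $w(z,0)=1$. The domains are correct, because $c^j(z(s))=c^{j-1}(z)$ for $s<1$ and $c^j(z(1))=c^{j-1}(z(1))$.

Continuity on $X^j_c$ is clear at points with $0<x_j<\frac12$. At the other points we have $x_j=c_j=a$. There it follows from the convergence $\Ad w(z,s)(h_z(b))\to h_{z(1)}(b)$, which is locally uniform on $Z\cap X^{j-1}_c$ for every $b\in B_c$. Flatness in the directions $i>j$ and property (ii) survive unitary conjugation. Property (iii) holds because nothing was changed where $x_j=0$. So $\tilde h$ is a $j$-family.

After $n$ steps we have isomorphisms $h_x:B_x\to B'_x$ for all $x$. For $c=c^n(x)$ we have $B_c=B_x$, and $X^n_c$ is a neighborhood of $x$. By (i), $x\mapsto h_x(f(x))$ is therefore continuous for each $f\in A$. This defines an injective $C(K_n)$-linear homomorphism $A\to A'$. It is onto each fiber, and hence onto.
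\end{proof}

\section{Classification of $\CAR_\Theta$}

\begin{definition}
Two real skew-symmetric $n\times n$ matrices $\Theta$ and $\Theta'$ are \emph{Pfaffian equivalent} if {\rm(\ref{pf})} holds for some permutation $\sigma$ of $[n]$.
\end{definition}

\begin{lemma}\label{linear}
Condition {\rm(\ref{pf})} holds with $\sigma=\mathrm{id}$ if and only if there is an isomorphism $g:K_0(C(\T^n_\Theta))\to K_0(C(\T^n_{\Theta'}))$ which preserves $[1]$ and $\tau$ and maps $G_S(\Theta)\cap K_0$ onto $G_S(\Theta')\cap K_0$ for all $S$.
\end{lemma}
\begin{proof}
By Proposition \ref{elliott}(1), the isomorphisms which preserve $[1]$ and these subgroups are exactly those given by $g^{-1}(\xi'_\emptyset)=\xi_\emptyset$ and
\[ g^{-1}(\xi'_S)=\pm\xi_S+\sum_{T\subsetneq S}m_{S,T}\,\xi_T,\qquad m_{S,T}\in\Z. \]
Such a map preserves $\tau$ if and only if $\pf\Theta'_S=\pm\pf\Theta_S+\sum m_{S,T}\pf\Theta_T$ for all $S$.
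\end{proof}

\begin{theorem}\label{main}
Let $\Theta$ and $\Theta'$ be real skew-symmetric $n\times n$ matrices, $n\geq2$.
\begin{enumerate}
\item If $\Theta$ is irrational and $\CAR_\Theta\simeq\CAR_{\Theta'}$, then $\Theta'$ is irrational and Pfaffian equivalent to $\Theta$.
\item If $\Theta$ is hereditarily irrational, then $\CAR_\Theta\simeq\CAR_{\Theta'}$ if and only if $\Theta'$ is hereditarily irrational and Pfaffian equivalent to $\Theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\Phi:A\to A'$ be an isomorphism. The fiber of $A$ at each interior point is the simple algebra $B$. So the center of $A$ is $C(K_n)$. If $\Theta'$ were not irrational, the center of $B'\simeq M_{2^n}\otimes C(\T^n_{4\Theta'})$ would be $C(\T^k)$ with $k\geq1$. The spectrum of the center of $A'$ would then contain $(0,\frac12)^n\times\T^k$, which does not embed in $K_n$. Thus $\Theta'$ is irrational, and $\Phi$ induces a homeomorphism $\alpha$ of $K_n$ and isomorphisms $\Phi_x:B_x\to B'_{\alpha(x)}$.

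By Lemma \ref{fibers} and Proposition \ref{elliott}, the group $K_*(B_x)$ is free of rank $2^{n-|L_x|}$, and $[1]$ is $2^{n-|R_x|}$ times an indivisible element. Hence $\alpha$ preserves $|L_x|$ and $|R_x|$. The set where $|L_x|=0$ and $|R_x|=1$ has $n$ components, whose closures are the facets $F_{\{i\}}$. So $\alpha(F_{\{i\}})=F_{\{\sigma(i)\}}$ for a permutation $\sigma$.

Renumber the generators of $\CAR_{\Theta'}$ so that $\sigma=\mathrm{id}$. Then $\alpha$ preserves every $F_S$ and fixes $\mathbf r$. By Lemma \ref{ktheory}(2), the isomorphism $\Phi_{\mathbf r}:C(\T^n_\Theta)\to C(\T^n_{\Theta'})$ maps $G_S(\Theta)$ onto $G_S(\Theta')$. It preserves the unit and the unique trace, so Lemma \ref{linear} applies.

(2) Suppose that the algebras are isomorphic. Let $|S|\geq2$ and $x=\frac12\sum_{i\in S}\delta_i$. Since $\alpha$ preserves $|L_x|$, the algebra $B'_x$ is isomorphic to a fiber of $A$ over a point outside $Y$, so it is simple. It is a matrix algebra over $C(\T^S_{\Theta'_S})$, and hence $\Theta'_S$ is irrational. Together with (1) this proves necessity. Sufficiency follows, after renumbering, from Lemma \ref{linear}, Theorem \ref{iso} and Proposition \ref{spatial}.
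\end{proof}

For $|S|=2$, condition (\ref{pf}) reads $\Theta'_{\sigma(i),\sigma(j)}=\pm\Theta_{i,j}\bmod\Z$. So the bijection of pairs in \cite{KT} can always be taken to come from a permutation of the indices.

\begin{corollary}\label{three}
Let $\Theta$ and $\Theta'$ be hereditarily irrational.
\begin{enumerate}
\item $\CAR_\Theta\simeq\CAR_{-\Theta}$. In other words, $\CAR_\Theta$ is isomorphic to its opposite algebra.
\item If $n=3$, then $\CAR_\Theta\simeq\CAR_{\Theta'}$ if and only if the triples $(\Theta_{1,2},\Theta_{1,3},\Theta_{2,3})$ and $(\Theta'_{1,2},\Theta'_{1,3},\Theta'_{2,3})$ agree modulo $\Z$ up to signs and order.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) note that $\pf(-\Theta_S)=\pm\pf\Theta_S$. For (2) note that every permutation of the three pairs is induced by a permutation of the indices.
\end{proof}

\begin{corollary}\label{generic}
Suppose that $1$, the entries $\Theta_{i,j}$ with $i<j$, and the products of two such entries with disjoint index pairs are rationally independent. Then for any real skew-symmetric $n\times n$ matrix $\Theta'$,
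\[ \CAR_{\Theta'}\simeq\CAR_\Theta\iff\Theta'=\pm P\Theta P^t\bmod\Z\ \text{ for a signed permutation matrix }P. \]
If $n\geq3$, the matrix $-\Theta$ is not of the form $P\Theta P^t$ modulo $\Z$.
\end{corollary}
\begin{proof}
The matrix $\Theta$ is hereditarily irrational. As in \cite{KT}, conjugation by $P$ is realized by permuting the generators and replacing some of them by their adjoints. With Corollary \ref{three}(1) this gives one implication.

Conversely, by Theorem \ref{main} we may renumber and change $\Theta'$ by integers so that $\Theta'_{i,j}=s_{ij}\Theta_{i,j}$ with $s_{ij}=s_{ji}=\pm1$. Conjugating by a diagonal matrix of signs, we may also assume $s_{1j}=1$ for all $j$. If $n\geq4$, apply Theorem \ref{main} again. By independence the permutation fixes every pair, so it is the identity. Condition (\ref{pf}) for $S=\{1,j,k,l\}$ then gives $s_{jk}=s_{jl}=s_{kl}$. Hence, for any $n$, all $s_{jk}$ with $j,k>1$ are equal. If they equal $1$, then $\Theta'=\Theta$. Otherwise, changing the sign of the first row and column turns $\Theta'$ into $-\Theta$.

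Finally, let $n\geq 3$ and $-\Theta=P\Theta P^t\bmod\Z$. Independence forces $P$ to be diagonal, with $P_{i,i}P_{j,j}=-1$ for all $i\neq j$. This is impossible.
\end{proof}

\begin{remark}\rm
For $\Theta$ as in Corollary \ref{generic} and $n\geq4$, changing the sign of $\Theta_{1,2}$ and $\Theta_{2,1}$ alone changes the algebra. For special matrices it need not. Take $n=4$, let $\Theta_{1,2},\Theta_{1,3},\Theta_{1,4},\Theta_{2,3},\Theta_{2,4}$ be algebraically independent, and let $\Theta_{3,4}=1/\Theta_{1,2}$. The same sign change now alters $\pf\Theta$ by $-2$, so the two algebras are isomorphic.
\end{remark}

We conclude by showing that the converse of Theorem \ref{main}(1) is false without a hypothesis on the submatrices.

\begin{proposition}\label{sharp}
Let $n=4$ and $\Theta_{1,2}=\Theta_{1,3}=\Theta_{2,3}=\frac13$, and let $1,\Theta_{1,4},\Theta_{2,4},\Theta_{3,4}$ be rationally independent. Then $\Theta$ and $-\Theta$ are irrational and Pfaffian equivalent, but $\CAR_\Theta\not\simeq\CAR_{-\Theta}$.
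\end{proposition}
\begin{proof}
If $p\in\Z^4$ and $\Theta p\in\Z^4$, the last row gives $p_1=p_2=p_3=0$, and then the first row gives $p_4=0$. Pfaffian equivalence is clear.

Suppose that $\Phi$ is an isomorphism, and use the notation of the proof of Theorem \ref{main}. The permutation $\sigma$ fixes each pair $\{i,4\}$, so it is the identity. By Lemma \ref{ktheory}(2), $K_1(A|_{F_{\{i\}}})$ is generated by $[u_i]$. So $\Phi$ sends this class to $\epsilon_i[u'_i]$ with $\epsilon_i=\pm1$. Choose $i<j\leq3$ with $\epsilon_i=\epsilon_j$. The point $x=\frac12(\delta_i+\delta_j)$ is fixed by $\alpha$, since it is the only point of $F_{\{i,j\}}$ with $|L_x|=2$. Compose
\[ \Phi_x:M_4\otimes C(\T^2_{1/3})\to M_4\otimes C(\T^2_{-1/3}) \]
with the isomorphism which inverts one generator. We get an automorphism $\psi$ of $M_4\otimes C(\T^2_{1/3})$ with determinant $-1$ on $K_1$.

This algebra is the endomorphism algebra of a vector bundle over $\T^2$, so the inclusion of its center is an isomorphism on rational $K$-theory. Hence $\psi$ reverses the orientation of $\T^2$ and acts by $-1$ on the kernel of the trace in $K_0$. In the basis $\xi_\emptyset$, $\xi=\xi_{\{i,j\}}$ of $K_0(C(\T^2_{1/3}))$, this kernel contains $3\xi-\xi_\emptyset$. Since $\psi_*$ fixes $\xi_\emptyset$, we get $3(\psi_*\xi+\xi)=2\xi_\emptyset$, which is impossible.
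\end{proof}

\end{document}
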